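\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The classical regime of a quantum universe,\\ for every state and at finite $\hbar$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every state of a free massive scalar field in a flat Robertson-Walker universe we assign a positive mixture of coherent states that follow classical solutions. In a static out region, the squared difference between the two, integrated over a space-time cube of side $L$, is at most of order $L^3$. The bound is optimal and does not depend on the state. Every homogeneous state becomes locally classical. If it also has finite density and clusters, however slowly, it becomes Gaussian. In an adiabatically expanding universe all homogeneous states become classical if and only if $\int dt/a^2$ diverges.
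\end{abstract}

\section{Introduction.}

The universe has no environment, so if its matter is to look classical its own dynamics must be responsible. Two things are asked of such a classical regime:

i.- {\it Decoherence}: interference terms must drop out of the mean values of the accessible observables.

ii.- {\it Correlations}: what remains must be a statistical mixture of states concentrated on classical trajectories.

Castagnino \cite{Cast} studied both for a free scalar field in a flat Robertson-Walker universe. Treating states as functionals on observables, he obtained decoherence from the Riemann-Lebesgue theorem. He then expanded the final Wigner function in densities peaked on classical trajectories (see also \cite{CL}, and the criticism in \cite{Schl}). His argument assumes that the off-diagonal kernels are regular functions of the total energy, and the expansion is obtained formally, for $\hbar\to0$. States with a non-zero density of matter have infinite total energy and are not covered.

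The strongest later results known to us come from the relaxation of free systems to Gaussian states, a subject that goes back to Lanford and Robinson \cite{LR}. Dudnikova, Komech, Kopylova and Suhov \cite{DKKS} prove this relaxation for the classical Klein-Gordon field, under an integrability condition on a mixing coefficient. Cramer and Eisert \cite{CE} prove it for a bosonic chain, assuming power-law clustering and bounds on the four-point functions. The related analyses \cite{SM,GEF,MS} also rest on the decay of the initial correlations. In cosmology, positivity of the Glauber-Sudarshan function has been studied for Gaussian states subject to decoherence \cite{HU}, and non-Gaussian inflationary perturbations can retain Wigner negativity \cite{IV}.

We will show that the classical regime requires no decay of correlations, no energy bound and no limit $\hbar\to0$. To each state $\rho$ we will assign a probability measure $P$ on classical solutions, and the corresponding mixture $\rho_P$ of coherent states. We will find:

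i.- {\it A bound valid for all states} (Theorem \ref{th1}). Let $W(f_{x,\eta})$ be the Weyl operator of a wave packet $f$ placed at the point $x$ at time $\eta$. In the static region, for every large space-time cube $\mathcal C$ of side $L$,
\begin{equation}
\int_{\mathcal C}\big|\rho[W(f_{x,\eta})]-\rho_P[W(f_{x,\eta})]\big|^2\,d^3x\,d\eta\le C_fL^3, \label{intro1}
\end{equation}
where $C_f$ does not depend on $\rho$. So the points where the difference exceeds a given size fill a fraction $O(1/L)$ of the cube. In particular, every homogeneous stationary state is exactly classical.

ii.- {\it Decoherence} (Theorems \ref{th2} and \ref{th3}). For every homogeneous state the difference tends to zero. If the state also has finite density and clusters, with no condition on the rate, it becomes Gaussian. This includes all pure homogeneous states of finite density. For homogeneous states of our field, it removes the rate and higher-moment hypotheses of the kind used in \cite{DKKS,CE}.

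iii.- {\it Correlations} (Theorem \ref{th4}). In a homogeneous state of finite density, the Wigner function of any $J$ wave packets satisfies
\begin{equation}
F_W(q,p;\eta)=\int P(d\alpha)\,\pi^{-J}e^{-|q-q_\alpha(\eta)|^2-|p-p_\alpha(\eta)|^2}+o(1) \label{intro2}
\end{equation}
uniformly in $(q,p)$, where $(q_\alpha,p_\alpha)$ is a classical trajectory. This is the expansion sought in \cite{Cast}, with positive time-independent weights and peaks of minimal uncertainty, at $\hbar=1$.

The method is to condition on a noisy measurement of the whole field. Conditioning on measurements is used in the de Finetti theorems of Brand\~ao and Harrow \cite{BH}. Our sum rule (\ref{sum}) is a complex form of the covariance estimate in Eldan's stochastic localization \cite{Eldan,EM}. The new step, to our knowledge, is inequality (\ref{key}): the whole failure of classicality is controlled by one conditional pair amplitude. The dephasing idea of \cite{Cast} can then be applied to this amplitude, whose regularity is proved instead of assumed.

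\section{The model.}

The metric is $ds^2=a^2(\eta)(d\eta^2-d{\bf x}^2)$, and the field is a conformally coupled neutral scalar of mass $m>0$. As in \cite{Cast}, the geometry is a given WKB branch and we work in the out region, where the hamiltonian is
\begin{equation}
\int\Omega_k(\eta)\,b_k^\dagger b_k\,d^3k,\qquad \Omega_k=(k^2+m^2a^2)^{1/2}. \label{ham}
\end{equation}
The {\it static} case $a=a_{out}$ is the one of \cite{Cast}. There (\ref{ham}) is exact; we put $\mu=ma_{out}$ and let $\eta$ run over $\R$. We also allow any continuous $a(\eta)\ge a_0>0$ on an interval $[0,\eta_\infty)$. Then (\ref{ham}) is the adiabatic hamiltonian, and residual particle creation is discussed in subsection \ref{creation}. Limits in time refer to $\eta\to\eta_\infty$.

Let $\cS$ be the complex Schwartz space on $\R^3$, with the $L^2$ norm $\|f\|$ and $\hat f(k)=\int e^{-ikx}f\,d^3x$. Let $\cD$ be the dense subspace where $\hat f$ has compact support. The annihilators $b(f)$ are antilinear in $f$, with $[b(f),b^\dagger(g)]=\langle f,g\rangle$. The observables are generated by
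\[
W(f)=\exp i\big(b(f)+b^\dagger(f)\big).
\]
Translation by $x$ and evolution to time $\eta$ replace $f$ by $f_{x,\eta}$, where
\begin{equation}
\hat f_{x,\eta}(k)=e^{-ikx+i\Theta_\eta(k)}\hat f(k),\qquad \Theta_\eta(k)=\int_0^\eta\Omega_k\,d\eta'.
\end{equation}
We abbreviate $f_x=f_{x,0}$ and $f_\eta=f_{0,\eta}$, and define
\begin{equation}
\tau(\eta)=\int_0^\eta\frac{d\eta'}{a}=\int\frac{dt}{a^2},
\end{equation}
with $t$ the cosmic time.

A {\it state} is a positive normalized linear functional $\rho$ on the algebra of the $W(f)$ such that $\rho[W(f)]$ is continuous on $\cS$. It need not be a density matrix in Fock space, but its restriction to finitely many modes is one. We write
\[
\chi(f)=e^{\|f\|^2/2}\rho[W(f)].
\]

A classical amplitude is a continuous antilinear functional $\alpha$ on $\cS$. The classical field equation evolves it into $f\mapsto\alpha(f_\eta)$. The coherent state centered at $\alpha$ has $\chi(f)=e^{2i\re\alpha(f)}$, and it stays coherent along this trajectory. Following Glauber and Sudarshan \cite{GS}, a state is {\it classical} if it is a mixture $\rho_P$ of coherent states, that is, if
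\begin{equation}
\chi(f)=\widehat P(f):=\int e^{2i\re\alpha(f)}P(d\alpha)
\end{equation}
for a probability measure $P$. This is stronger than positivity of the Wigner function.

The following properties are assumed only where we say so:

i.- $\rho$ is {\it homogeneous} if $\chi(f_x)=\chi(f)$ for all $x$ and $f$.

ii.- A homogeneous $\rho$ has {\it finite density} $n$ if $\rho[b^\dagger(f)b(f)]=\int|\hat f|^2d\nu$ for a measure $\nu$ of total mass $n$.

iii.- $\rho$ {\it clusters} if for every $f\in C_c^\infty$ and $\epsilon>0$ there is an open ball $B\supset\supp f$ such that
\begin{equation}
|\rho[W(f)O]-\rho[W(f)]\rho[O]|\le\epsilon\|O\| \label{clus}
\end{equation}
for all $O$ generated by the $W(g)$ with $g\in C_c^\infty$ supported outside $\bar B$.

Every factor state, and hence every pure state, clusters. Otherwise take $O_j$ of norm one violating (\ref{clus}) for balls that exhaust space. In the GNS representation a weak limit point of the $O_j$ lies in the center. It is therefore a scalar, which contradicts the violation.

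Below, $C$ denotes absolute constants, and $\|X\|_2=(\E|X|^2)^{1/2}$ for a random variable $X$.

\section{The classical ensemble of a state.}

In this section $\rho$ is arbitrary and there is no dynamics.

\subsection{Three conditional moments.}

On each finite-dimensional subspace, $\chi(f)e^{-\|f\|^2}$ is the characteristic function of the Husimi distribution of $\rho$. By the Minlos theorem there is a random amplitude $Z$ with
\[
\E e^{2i\re Z(f)}=\chi(f)e^{-\|f\|^2}.
\]
Let $G$ be an independent complex white noise, $\E e^{2i\re G(f)}=e^{-\|f\|^2}$. For $r\ge2$ put
\[
\sigma=r-1,\qquad Y=Z+\sqrt\sigma\,G,\qquad \tilde G(f)=G(f)-\E[G(f)|Y].
\]
We define a mean field, a normal covariance and a pair amplitude by
\begin{align}
\zeta(f)&=Y(f)-\frac r{\sqrt\sigma}\,\E[G(f)|Y],\nonumber\\
V(f,g)&=\frac{r^2}\sigma\,\E\big[\tilde G(f)\overline{\tilde G(g)}\,\big|Y\big]-\frac r\sigma\langle f,g\rangle,\label{def}\\
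M(f,g)&=\frac{r^2}\sigma\,\E\big[\tilde G(f)\tilde G(g)\big|Y\big].\nonumber
\end{align}
Only moments of the Gaussian $G$ occur, so these exist for every state. Moreover
\begin{equation}
\|V(f,g)\|_2+\|M(f,g)\|_2\le Cr\|f\|\|g\|, \label{cont}
\end{equation}
so $V$ and $M$ extend to all $f,g\in L^2$.

Take increasing finite-dimensional subspaces of $\cS$, with dense union, containing the test functions under discussion. If in (\ref{def}) we condition only on the restriction of $Y$ to these subspaces, the resulting variables converge in mean square to $\zeta,V,M$, by the martingale convergence theorem. It is therefore enough to prove our estimates for $d$ modes, with constants independent of $d$.

In orthonormal coordinates $y\in\mathbb C^d$ the density of $Y$ is
\[
Q(y)=e^{h(y)}=\E\,(\pi\sigma)^{-d}e^{-|y-Z|^2/\sigma},
\]
one of the ordered distributions of Cahill and Glauber \cite{CG}. Let $\partial_j=\partial/\partial y_j$ and $\bar\partial_j=\partial/\partial\bar y_j$. Differentiating under the expectation gives $\bar\partial_jh=-\E[G_j|Y]/\sqrt\sigma$, and then
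\begin{equation}
\zeta_j=y_j+r\bar\partial_jh,\qquad V_{jk}=r\delta_{jk}+r^2\bar\partial_j\partial_kh,\qquad M_{jk}=r^2\bar\partial_j\bar\partial_kh. \label{coord}
\end{equation}
We need two facts about $h$.

i.- Any coordinate derivative of $Q$, divided by $Q$, is the conditional expectation of a Hermite polynomial in $G$, times a power of $\sigma^{-1/2}\le1$. Derivatives of $h$ are polynomials in these ratios. Hence every moment of every coordinate derivative of $h$ is bounded independently of $\rho$, $d$ and $r$. This justifies the integrations by parts below.

ii.- $V\ge0$. This is where we use that $\rho$ is a quantum state. The variable $Y/\sqrt r$ has characteristic function $\chi(f/\sqrt r)e^{-\|f\|^2}$. So its law is the Husimi distribution of the density matrix $\varrho'$ obtained by passing the modes through a beam splitter of transmissivity $1/r$. Therefore
\[
e^{|y|^2/r}Q(y)=(\pi r)^{-d}\|\Psi(y)\|^2,\qquad \Psi(y)=\varrho'^{\,1/2}e^{\sum_jy_jb_j^\dagger/\sqrt r}|0\rangle .
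\]
The vector $\Psi$ is holomorphic in $y$. Along any complex line,
\[
\partial\bar\partial\log\|\Psi\|^2=\frac{\|\Psi\|^2\|\Psi'\|^2-|\langle\Psi,\Psi'\rangle|^2}{\|\Psi\|^4}\ge0 .
\]
By (\ref{coord}) this says that $V\ge0$.

Returning to the whole field, we set
\begin{equation}
\widehat P_r(f)=\E\exp\big(2i\re\zeta(f)-V(f,f)\big),\qquad P=\int_2^3P_r\,dr. \label{P}
\end{equation}
Since $V\ge0$, on each finite-dimensional subspace $\widehat P_r$ is an average of Gaussian characteristic functions. It is continuous on $\cS$, so by the Minlos theorem it defines a probability measure $P_r$. Thus $\rho_P$ is a classical state.

White noise is invariant under unitary maps. So the construction commutes with translations and with the evolution, and $P$ is homogeneous, or stationary, whenever $\rho$ is. It also preserves the occupation numbers when they are finite. Indeed, (\ref{def}) and $\E\overline{Y(f)}G(f)=\sqrt\sigma\|f\|^2$ give
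\begin{equation}
\int|\alpha(f)|^2dP_r=\E|\zeta(f)|^2+\E V(f,f)=\E|Y(f)|^2-r\|f\|^2=\rho[b^\dagger(f)b(f)]. \label{occ}
\end{equation}

\subsection{The pair amplitude controls the error.}

Take $f$ along the first coordinate, with $\|f\|=\lambda$. Write $\partial=\partial_1$ and $s=\re y_1$, so that $\partial_s=\partial+\bar\partial$. Put
\[
\kappa=\partial\bar\partial h\ge-1/r,\qquad \beta=\bar\partial^2h,
\]
so that $M(f,f)=r^2\lambda^2\beta$. For $0\le u\le r$ consider
\[
X_u=\exp\big[i\lambda(2s+uh_s)-\lambda^2(2u+u^2\kappa)\big].
\]
The bound on $\kappa$ gives $|X_u|\le1$. At the endpoints,
\[
\E X_0=e^{-r\lambda^2}\chi(f),\qquad \E X_r=e^{-r\lambda^2}\widehat P_r(f).
\]
Integration by parts gives $\E[X_uh_s]=-\E[\partial_sX_u]$. Hence
\begin{align}
\frac d{du}\E X_u&=\E\big[X_u(i\lambda h_s-2\lambda^2-2\lambda^2u\kappa)\big]\nonumber\\
&=\E\big[X_u\big(\lambda^2u(h_{ss}-2\kappa)+i\lambda^3u^2\kappa_s\big)\big]. \label{interp}
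\end{align}
Both terms can be expressed through $\beta$:
\[
h_{ss}-2\kappa=\beta+\bar\beta,\qquad \kappa_s=\partial\beta+\bar\partial\bar\beta .
\]
The first term of (\ref{interp}) is thus at most $2\lambda^2u\|\beta\|_2$ in modulus. For the second, note that
\[
|\partial X_u|,\ |\bar\partial X_u|\le\lambda+\lambda u(|\beta|+|\kappa|)+\lambda^2u^2|\partial\kappa| .
\]
Another integration by parts, the Cauchy-Schwarz inequality and fact i give
\[
|\E[X_u\partial\beta]|=|\E[\beta(\partial X_u+X_u\partial h)]|\le C(1+r\lambda)^2\|\beta\|_2,
\]
and the same holds for $\bar\partial\bar\beta$. We integrate (\ref{interp}) from $0$ to $r$ and let $d\to\infty$. The result, for every state and every $f\in\cS$, is
\begin{equation}
|\chi(f)-\widehat P_r(f)|\le C(1+r\|f\|)^3e^{r\|f\|^2}\,\|M(f,f)\|_2 . \label{key}
\end{equation}

\subsection{A sum rule.}

The density obeys the heat equation $\partial_rQ=\sum_k\partial_k\bar\partial_kQ$, and so does $\bar\partial_1Q$. Therefore
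\[
\Big(\partial_r-\sum_k\partial_k\bar\partial_k\Big)\frac{|\bar\partial_1Q|^2}Q=-Q\sum_k\big(|\partial_k\bar\partial_1h|^2+|\bar\partial_k\bar\partial_1h|^2\big).
\]
Let $I=\E|\bar\partial_1h|^2=-\E\kappa$. Integrating over $y$ gives
\[
\frac{dI}{dr}=-\sum_k\E\big(|\partial_k\bar\partial_1h|^2+|\bar\partial_k\bar\partial_1h|^2\big).
\]
Now $\E V_{11}=r-r^2I$, so by (\ref{coord})
\[
\frac d{dr}\E V_{11}=1-2rI-r^2\frac{dI}{dr}=\frac1{r^2}\sum_k\E\big(|V_{1k}|^2+|M_{1k}|^2\big).
\]
Also $0\le\E V_{11}\le r$, whatever the state. We integrate from $2$ to $R$ and let $d\to\infty$, using Bessel's inequality and Fatou's lemma. For the Hermite basis $(e_k)$ of $L^2$ and any $g\in L^2$ we obtain
\begin{equation}
\int_2^Rdr\sum_k\E\big(|V(g,e_k)|^2+|M(g,e_k)|^2\big)\le R^3\|g\|^2 . \label{sum}
\end{equation}
Each mode therefore has a bounded total pair amplitude to share with all the others.

\section{Energy decoherence.}

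Put $\Delta(f)=\rho[W(f)]-\rho_P[W(f)]$. The amplitude $M(f_\eta,f_\eta)$ oscillates with the energy $\Omega_k+\Omega_{k'}$ of a pair. At fixed total momentum this energy has a continuous spectrum, and this will make $\Delta$ small.

\subsection{Arbitrary states in the static region.}

For $0\ne f\in\cD$ let $S=\supp\hat f$, of volume $|S|$, and define
\begin{equation}
v_f=\max_S\frac{|k|}{\Omega_k}<1,\qquad A_f=\max_k\Omega_k|\hat f(k)|^2,\qquad T_f=|S|\,v_fA_f^2 .
\end{equation}
In this subsection $r$ is random and uniform in $[2,3]$, and $\E$ includes its average. Then (\ref{key}) gives
\begin{equation}
|\Delta(f)|^2\le Ce^{6\|f\|^2}\,\E|M(f,f)|^2 . \label{key2}
\end{equation}

i.- We first bound the overlap of the pairs $f_{x,\eta}\otimes f_{x,\eta}$ with a fixed $\Gamma\in L^2(\R^6)$, by the usual argument for Strichartz estimates \cite{Foschi}. The Lorentz invariant two-body phase space is
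\[
\int\frac{d^3k\,d^3k'}{\Omega_k\Omega_{k'}}\,\delta^3(K-k-k')\,\delta(E-\Omega_k-\Omega_{k'})=2\pi\Big(1-\frac{4\mu^2}{E^2-K^2}\Big)^{1/2},
\]
as one checks in the frame $K=0$. If $(E,K)$ comes from $k,k'\in S$, then $E\le2\max_S\Omega$, and the right side is at most $2\pi v_f$. We apply Plancherel's theorem in $(x,\eta)$ and the Cauchy-Schwarz inequality at fixed $(E,K)$. This gives
\begin{equation}
\int_{\R^4}|\langle f_{x,\eta}\otimes f_{x,\eta},\Gamma\rangle|^2d^3x\,d\eta\le\frac{v_fA_f^2}{2\pi}\|\Gamma\|^2 . \label{str}
\end{equation}

ii.- Next we localize $M$. Let $\mathcal C=\Lambda\times[\eta_1,\eta_1+L]$, where $\Lambda$ is a spatial cube of side $L$, and let $\Lambda'$ be the concentric cube of side $3L$. Let $U$ be the map $g\mapsto g_{\eta_1}$ and $\Pi$ the projector on momenta in $S$. The operator $H=U1_{\Lambda'}U^{-1}\Pi$ has squared Hilbert-Schmidt norm $(3L)^3|S|/(2\pi)^3$. By (\ref{sum}) with $R=3$, the random vector
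\[
\Gamma=\sum_{j,k}M(He_j,e_k)\,e_j\otimes e_k
\]
satisfies $\E\|\Gamma\|^2\le C|S|L^3$. By (\ref{cont}), $\langle g\otimes g,\Gamma\rangle=M(Hg,g)$ for each $g$. So (\ref{str}) yields
\begin{equation}
\int_{\mathcal C}\E|M(Hf_{x,\eta},f_{x,\eta})|^2d^3x\,d\eta\le CT_fL^3 . \label{loc}
\end{equation}

iii.- Finally we remove $H$. For $|y|\ge|\eta|$, the phase $ky+\Omega_k\eta$ has gradient at least $(1-v_f)|y|$ on $S$, and its higher derivatives are $O(|y|)$. Repeated integration by parts shows that $f_\eta(y)$ decays there faster than any power of $|y|$, uniformly in $\eta$. Hence for $(x,\eta)\in\mathcal C$,
\[
\|f_{x,\eta}-Hf_{x,\eta}\|\le\|1_{\{|y|\ge L\}}f_{\eta-\eta_1}\|=O(L^{-2}).
\]
By (\ref{cont}), the integral over $\mathcal C$ of $\E|M(f_{x,\eta}-Hf_{x,\eta},f_{x,\eta})|^2$ is bounded by a constant depending only on $f$ and $\mu$. This constant is less than $T_fL^3$ for large $L$. Together with (\ref{key2}) and (\ref{loc}), this proves the first statement of the following theorem.

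\begin{theorem}\label{th1}
In the static case, for every state $\rho$, every $f\in\cD$ and every cube $\mathcal C$ of side $L\ge L_0(f,\mu)$,
\begin{equation}
\int_{\mathcal C}|\Delta(f_{x,\eta})|^2d^3x\,d\eta\le Ce^{6\|f\|^2}T_fL^3 . \label{area}
\end{equation}
If $\rho$ is homogeneous, then
\begin{equation}
\int_{-\infty}^\infty|\Delta(f_\eta)|^2d\eta\le Ce^{6\|f\|^2}T_f . \label{time}
\end{equation}
If $\rho$ is homogeneous and stationary, then $\rho=\rho_P$.
\end{theorem}

For (\ref{time}), the integrand of (\ref{area}) does not depend on $x$, so we divide by $L^3$ and let $L\to\infty$. In the stationary case the integrand of (\ref{time}) is constant. Thus $\Delta$ vanishes on $\cD$, and by continuity on $\cS$.\footnote{This last statement is a quantum counterpart of theorems which identify the invariant laws of independently moving particles as mixtures of Poisson processes \cite{Liggett}.}

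\subsection{Homogeneous states, with or without expansion.}\label{homog}

Let $\rho$ be homogeneous, let $\tau\to\infty$, and fix $f\in\cD$. Translations act on square integrable functions of $Y$ by a strongly continuous unitary group $e^{ix\mathsf K}$. It sends $M(f,g)$ to $M(f_x,g_x)$, and likewise for $V$.

Choose $\phi\in\cD$ with $\hat\phi=1$ on $\supp\hat f$. By (\ref{sum}), for almost every $r\ge2$,
\[
\sum_k\E\big(|V(\phi,e_k)|^2+|M(\phi,e_k)|^2\big)<\infty .
\]
Fix such an $r$. There are then random functions $u_M,u_V$, square integrable jointly in $k$ and in probability, with
\[
M(\phi,g)=\int\frac{d^3k}{(2\pi)^3}\,\overline{\hat g(k)}\,u_M(k),\qquad V(\phi,g)=\int\frac{d^3k}{(2\pi)^3}\,\hat g(k)\,u_V(k).
\]
Since $f=\int f(x)\phi_x\,d^3x$, we have $M(f,f)=\int\overline{f(x)}\,e^{ix\mathsf K}M(\phi,f_{-x})\,d^3x$. The same holds for $V$, and with $f_\eta$ in place of $f$. Performing the $x$ integral,
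\begin{align}
M(f_\eta,f_\eta)&=\int\frac{d^3k}{(2\pi)^3}\,\overline{\hat f_\eta}(k)\,\overline{\hat f_\eta}(\mathsf K-k)\,u_M(k),\label{Mrep}\\
V(f_\eta,f_\eta)&=\int\frac{d^3k}{(2\pi)^3}\,\hat f_\eta(k)\,\overline{\hat f_\eta}(\mathsf K+k)\,u_V(k).\label{Vrep}
\end{align}
As linear maps of $u$, both have norm at most $\|f\|\max|\hat f|$, for all $\eta$. To find their limits we may therefore take $u(k)=w(k)\xi$, with $w\in C_c^\infty$ and $\xi$ a fixed random variable. Each expression is then a uniformly bounded function of $\mathsf K$ applied to $\xi$. By the spectral theorem it is enough to find the limit of that function at each $K\in\R^3$.

The eigenvalues of the Hessian of $\Omega_k$ lie between $m^2a^2/\Omega_k^3$ and $1/\Omega_k$. Since $a\ge a_0$, on any fixed ball there are $c_1,c_2>0$ with
\begin{equation}
c_1\tau\le\operatorname{Hess}\Theta_\eta\le c_2\tau . \label{hess}
\end{equation}
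The phase in (\ref{Mrep}) is $\Theta_\eta(k)+\Theta_\eta(K-k)$, and its second derivative in $k_1$ is at least $2c_1\tau$. By van der Corput's lemma \cite{Stein} the integral is $O(\tau^{-1/2})$ for each $K$. Thus $\|M(f_\eta,f_\eta)\|_2\to0$. Using (\ref{key}), and dominated convergence in $r$, we have proved:

\begin{theorem}\label{th2}
Let $\rho$ be homogeneous, $\tau\to\infty$ and $f\in\cD$. Then $\chi(f_\eta)-\widehat P_r(f_\eta)\to0$ for almost every $r\ge2$, and $\Delta(f_\eta)\to0$.
\end{theorem}

\section{Decoherence in the other dynamical variables.}

Suppose now that $\rho$ is homogeneous, has finite density $n$ and clusters, and that $\tau\to\infty$. We will identify the final state by showing that $V$ and $\zeta$ cease to fluctuate.

\subsection{The normal covariance.}

The phase in (\ref{Vrep}) is $\Theta_\eta(k)-\Theta_\eta(k+K)$. For $K\ne0$, (\ref{hess}) shows that its derivative along $K$ has modulus at least $c_1\tau|K|$, and its second derivative is $O(\tau)$. One integration by parts makes the integral $O(1/\tau)$. For $K=0$ the integral does not depend on $\eta$. So $V(f_\eta,f_\eta)$ converges to the projection of $V(f,f)$ on the translation invariant random variables.

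By (\ref{clus}), $\chi(f+g_x)\to\chi(f)\chi(g)$ as $|x|\to\infty$, for $f,g\in C_c^\infty$. The exponentials $e^{2i\re Y(g)}$ span a dense set, so translations of $Y$ are mixing and the only invariant variables are constants. Hence, for the values of $r$ allowed in subsection \ref{homog},
\begin{equation}
\|V(f_\eta,f_\eta)-\E V(f,f)\|_2\to0 . \label{Vlim}
\end{equation}

\subsection{The mean field.}

We will show that
\begin{equation}
\Var\zeta(f)\to0\quad\mbox{as }r\to\infty . \label{zlim}
\end{equation}
By (\ref{occ}), $\E|\zeta(f)|^2\le n\|f\|_{L^1}^2$ for all $r$. So we may take $f\in C_c^\infty$ with $\|f\|=1$.

Fix $z\in\mathbb C$ and $\epsilon>0$, and let $B$ be the ball of (\ref{clus}) for the function $zf$. We estimate the covariance of $X=e^{2i\re Z(zf)}$ with an arbitrary function $\varphi(Y)$ of modulus at most one.

Test functions whose support avoids the boundary of $B$ are dense for the norm $\|\cdot\|+\|\cdot\|_{L^1}$, and $Y$ is mean square continuous for this norm. So we may assume that $\varphi$ depends only on the restriction of $Y$ to a finite-dimensional orthogonal sum $\mathbb Cf\oplus F'\oplus F''$, with $F'$ supported in $B$ and $F''$ outside $\bar B$. We make two replacements.

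i.- The triple $(Z(f),\,Y|_{F'}/\sqrt r,\,Z|_{F''})$ has the Husimi distribution of the state in which only the modes $F'$ are attenuated by $1/r$. By Bessel's inequality those modes then contain at most $n|B|/r$ particles on average. So they are in the vacuum with probability at least $1-n|B|/r$. By the gentle measurement lemma \cite{Winter}, the state is within $C(n|B|/r)^{1/2}$, in trace norm, of the product of that vacuum and the marginal on the other modes. At this cost in total variation we replace $Y|_{F'}$ by independent noise.

ii.- The variable $G(f)$ is independent of the triple and of $G|_{F''}$. We replace $Y(f)=Z(f)+\sqrt\sigma G(f)$ by $\sqrt\sigma G(f)$, at a cost $C\E|Z(f)|/\sqrt\sigma$ in total variation.

After averaging over the independent noises, $\varphi$ becomes a function $\psi(Z|_{F''})$ with $|\psi|\le1$. Let $O=\int\psi(y)|y\rangle\langle y|\,d^{2d}y/\pi^d$ be the corresponding coherent state integral on the $d$ modes $F''$. Then $\|O\|\le1$, and the covariance is
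\[
e^{-|z|^2/2}\big(\rho[W(zf)O]-\rho[W(zf)]\rho[O]\big).
\]
This is at most $\epsilon$ in modulus, since (\ref{clus}) extends to $O$ by Kaplansky's density theorem.

The two costs vanish as $r\to\infty$, uniformly in $\varphi$, $F'$ and $F''$. Since $\epsilon$ is arbitrary, $\E[X|Y]\to\E X$ in the mean, and also in mean square because $|X|=1$. As $z$ varies, the variables $X$ span a dense set of square integrable functions of $Z(f)$. Therefore $\E[Z(f)|Y]\to\E Z(f)$ in mean square. By (\ref{def}),
\[
\zeta(f)=\frac r\sigma\,\E[Z(f)|Y]-\frac{Y(f)}\sigma,
\]
and the last term is $O(\sigma^{-1/2})$. This proves (\ref{zlim}).

\subsection{The equilibrium state.}

Let $N(f)=\rho[b^\dagger(f)b(f)]-|\rho[b(f)]|^2$ and $\delta_r=\Var\zeta(f)$. We have $\E\zeta(f)=\rho[b(f)]$, so (\ref{occ}) gives $\E V(f,f)=N(f)-\delta_r$. The variance of a homogeneous field depends only on $|\hat f|$, so $\Var\zeta(f_\eta)=\delta_r$ at all times. From (\ref{P}), (\ref{Vlim}) and Theorem \ref{th2}, for almost every $r$,
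\[
\limsup_\eta\big|\chi(f_\eta)-e^{2i\re\rho[b(f_\eta)]-N(f)}\big|\le2\sqrt{\delta_r}+\delta_r .
\]
The left side does not depend on $r$. Letting $r\to\infty$ we obtain:

\begin{theorem}\label{th3}
Let $\rho$ be homogeneous, of finite density and clustering, and let $\tau\to\infty$. Then for $f\in\cD$,
\[
\chi(f_\eta)-e^{2i\re\rho[b(f_\eta)]-N(f)}\to0 .
\]
In particular, if the mean field vanishes,
\begin{equation}
\rho[W(f_\eta)]\to\rho_*[W(f)]=\exp\Big(-\frac12\|f\|^2-\int|\hat f|^2d\nu\Big).
\end{equation}
\end{theorem}

The state $\rho_*$ is unchanged when each momentum mode is given its own phase. In this sense it is diagonal in all the occupation numbers, which play the role of the pointer observables of \cite{Cast}. Of the initial state it remembers only $\nu$.\footnote{A classical precedent for a Gaussian limit with only second moments and no mixing rate is the theorem of Peligrad and Wu \cite{PW} on Fourier transforms of stationary sequences.}

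\section{Correlations.}

Let $\rho$ be homogeneous and of finite density $n$. Clustering is no longer assumed. Choose orthonormal packets $g_1,\dots,g_J\in\cD$, and write $g^z=\sum_jz_jg_j$ for $z\in\mathbb C^J$. At time $\eta$ these modes have the density matrix $\varrho(\eta)$ whose characteristic function is $\rho[W(g^z_\eta)]$. The corresponding matrix for $\rho_P$ is
\begin{equation}
\varrho_P(\eta)=\int P(d\alpha)\,\bigotimes_{j=1}^J|\alpha(g_{j,\eta})\rangle\langle\alpha(g_{j,\eta})| . \label{mix}
\end{equation}

By (\ref{occ}), both matrices have mean particle number at most $n\sum_j\max|\hat g_j|^2$ at all times. The density matrices obeying this bound form a compact set in the trace norm $\|\cdot\|_{\rm tr}$. On pairs from this set, consider the integral of the squared modulus of the difference of their characteristic functions, with weight $e^{-7|z|^2}$. It is continuous and vanishes only when the two matrices are equal. By compactness, for each $\epsilon>0$ there is $c>0$ such that $\|\varrho(\eta)-\varrho_P(\eta)\|_{\rm tr}\ge\epsilon$ implies
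\[
D(\eta):=\int e^{-7|z|^2}|\Delta(g^z_\eta)|^2d^{2J}z\ge c .
\]

If $\tau\to\infty$, Theorem \ref{th2} and dominated convergence give $D(\eta)\to0$. In the static case $T_{g^z}=O(|z|^4)$, so (\ref{time}) bounds $\int D\,d\eta$ independently of the state. We have proved:

\begin{theorem}\label{th4}
Let $\rho$ be homogeneous and of finite density $n$, and let $\tau\to\infty$. Then
\[
\|\varrho(\eta)-\varrho_P(\eta)\|_{\rm tr}\to0 .
\]
In the static case, the total time during which this distance exceeds $\epsilon$ is bounded by a number depending only on $\epsilon$, $n$, $\mu$ and the packets.
\end{theorem}

This can be read as follows:

i.- A Wigner function is bounded by $\pi^{-J}$ times the trace norm. So we obtain (\ref{intro2}), with the classical trajectories
\[
q_{\alpha,j}(\eta)+ip_{\alpha,j}(\eta)=\sqrt2\,\alpha(g_{j,\eta}).
\]

ii.- The same probability $P$ serves for all times and for all choices of packets.

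iii.- The matrix (\ref{mix}) is separable. At late times every measurement on the packets, including a joint one, has asymptotically the statistics of a classical random field with vacuum noise added.

\section{Discussion and comments.}

\subsection{Characteristic times.}

Take $f(x)=\ell^{-3/2}f_0(x/\ell)$ with $\ell\ge1/\mu$, where $f_0\in\cD$ is a fixed real unit vector with $\hat f_0$ supported in the unit ball. Then $|S|=O(\ell^{-3})$, $v_f\le1/\mu\ell$ and $A_f=O(\mu\ell^3)$. So
\[
T_f=O(\mu\ell^2),
\]
which is the spreading time of the packet.

This order is attained. Apply the canonical map $g\mapsto\re g/\sqrt2+i\sqrt2\im g$ to the vacuum. It gives the homogeneous squeezed state
\begin{equation}
\rho_{sq}[W(g)]=\exp\big(-\tfrac14\|\re g\|^2-\|\im g\|^2\big). \label{sq}
\end{equation}
If finite density is wanted, we squeeze only the momenta in a centered ball containing $S$.

For a unit vector $g$ with $\|\im g\|\le1/2$, the value (\ref{sq}) is at least $e^{-7/16}$. Every classical state gives at most $e^{-1/2}$ in modulus. On $S$ we have $0\le\Omega_k-\mu\le1/(2\mu\ell^2)$, so
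\[
\|\im f_\eta\|\le|\sin\mu\eta|+\tfrac14\qquad\mbox{for }0\le\eta\le\mu\ell^2/2 .
\]
On a fixed positive fraction of this interval the right side is at most $1/2$. Hence, for any choice of the classical comparison state, $\int|\Delta(f_\eta)|^2d\eta$ is at least a constant times $\mu\ell^2$. So the time scale in (\ref{time}) and the power $L^3$ in (\ref{area}) are optimal.

Translating this example in time postpones the non-classical episode as much as we like. Its total duration is universally bounded, but there is no decay rate at individual times common to all states.

\subsection{Universes that expand too fast.}

Suppose that $\tau$ stays bounded. Then
\[
\Theta_\eta(k)-\Theta_\eta(0)=\int_0^\eta\frac{k^2\,d\eta'}{\Omega_k+ma}
\]
converges locally uniformly to a function $\theta(k)$. Consider the homogeneous state $\rho[W(g)]=\rho_{sq}[W(e^{-i\theta}g)]$, where $e^{-i\theta}$ multiplies $\hat g$. Choose times $\eta_j\to\eta_\infty$ along which $e^{-i\Theta_{\eta_j}(0)}$ converges to some $z$. For a real unit $f\in\cD$,
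\[
\rho[W(zf_{\eta_j})]\to e^{-1/4}>e^{-1/2}.
\]
This state does not become classical. Together with Theorem \ref{th2}, we conclude that {\it all homogeneous states become classical if and only if $\int dt/a^2=\infty$.}

For $a\propto t^\gamma$ with $\gamma\ge0$, the condition is $\gamma\le1/2$. A radiation dominated universe is the borderline case and satisfies it. A matter dominated one does not, because the comoving spreading of a massive packet stays finite.

\subsection{Residual particle creation.}\label{creation}

If $a$ is not constant, the exact evolution is a Bogoliubov map. Suppose that it is asymptotically adiabatic, in the sense that it sends $f\in\cD$ to $f_\eta+\varepsilon_\eta$, where $\hat\varepsilon_\eta$ is supported in a fixed ball and tends uniformly to zero. For a state of finite density the Weyl relations give
\[
|\rho[W(g+\varepsilon)]-\rho[W(g)]|\le C(1+\|g\|)\big(\|\varepsilon\|+\sqrt n\,\sup|\hat\varepsilon|\big).
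\]
By (\ref{occ}) the same bound holds for $\rho_P$. So under this hypothesis, and for finite density, the limits in Theorems \ref{th2}, \ref{th3} and \ref{th4} and the preceding counterexample hold for the exact evolution. Particles created before the out region are simply part of $\rho$.

\subsection{Classicality without equilibrium.}

Clustering cannot be omitted from Theorem \ref{th3}. An equal mixture of two coherent states with opposite constant amplitudes has zero mean and oscillates forever; its classical version appears in \cite{DKKS}. A coherent plane wave with a uniformly random phase is homogeneous and stationary, but its $\chi$ is a Bessel function and not a Gaussian. Thus a homogeneous state need not reach an equilibrium, and an equilibrium need not be Gaussian. Theorems \ref{th1}, \ref{th2} and \ref{th4} hold regardless.

\section{Conclusion.}

For the free massive field on a flat Robertson-Walker background we have shown that:

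i.- In the static region every state agrees with a classical ensemble at most space-time points, with the optimal state-independent bound (\ref{area}).

ii.- If $\int dt/a^2$ diverges, every homogeneous state becomes locally classical, and this condition is necessary. With finite density and clustering, at any rate, the state becomes Gaussian.

iii.- Under the same condition and with finite density, the Wigner function of any finite set of packets becomes a positive mixture of minimal peaks on classical trajectories, at finite $\hbar$.

These statements concern fixed finite sets of particle modes. The global evolution is unitary, and the vacuum fluctuations remain. As in \cite{Cast}, the geometry is taken to be classical from the WKB approximation. Back-reaction and interacting fields are not treated.

\end{document}
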